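\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,tikz}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Foundation Model Openness Equilibrium:\\ Harvest, Defend, and Dominate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A foundation model developer that opens its model attracts usage today and helps a rival tomorrow. Xu, Wang, Chen, and Xie show that, as model-specific learning strengthens, such a developer passes through three strategies, which they call Harvest, Defend, and Dominate. We give a short, self-contained proof of their characterization, on its whole parameter range and with the same thresholds. The proof rests on two observations. First, when openness is measured by its effect on adaptation cost, the downstream firm's choice of model reduces to one linear inequality. Second, the \textit{reciprocal} of each strategy's profit is a straight line in the learning parameter, and the three slopes are visibly ordered. The equilibrium is the lowest line. No inequality between rational profit functions has to be solved, and the thresholds need not be ranked. We also derive their openness-trap result and extend the characterization to any compact menu of first-period fees.
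\end{abstract}

\section{Introduction}

Firms that build applications on a foundation model must first adapt it, and the model's developer influences what this work costs. Disclosure makes the model cheaper to adapt, but some of what is disclosed also helps with a rival's model. Experience works in the other direction, because it lowers the cost of staying with the model already in use. \citet{xu2025} study these forces in a two-period game among an incumbent developer, a deployer, and an entrant.

Their main result, Proposition~1 of their paper, describes the incumbent's choice as a function of the strength $k$ of learning. For small $k$ the incumbent charges a high fee, opens fully, and lets the deployer go (\textit{Harvest}). For intermediate $k$ it charges the high fee and limits openness to keep the deployer (\textit{Defend}). For large $k$ it keeps the deployer with a low fee and more openness (\textit{Dominate}). Their policy analysis builds on this result.

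The original proof writes the three profits as rational functions of the primitives and solves three pairwise inequalities. It then ranks the three solutions, using an auxiliary cutoff on maximal openness and two cases. We ask two questions about this argument. \textbf{First}, \textit{can the order of the strategies be seen without solving for the thresholds?} \textbf{Second}, \textit{does that order depend on there being only two fees?}

We answer both. \textbf{First}, let $q$ and $r$ be the first-period usage and license revenue that a fee generates at zero openness. The best plan that keeps the deployer at this fee earns $(r+R)/(1-kq)$, where $R$ is a constant. Its reciprocal is a line in $k$ with slope $-q/(r+R)$. A lower fee raises $q$ and lowers $r$, so it gives a steeper line, while Harvest gives a horizontal one. As $k$ grows, the lowest line can only change from a flatter to a steeper one. This is the order Harvest, Defend, Dominate, and the thresholds are intersections of lines. \textbf{Second}, the argument never counts the fees, so it applies to any compact first-period menu, including an interval.

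Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:model} states the model. Section~\ref{sec:eq} presents the equilibrium and the effect of an openness mandate. Section~\ref{sec:end} concludes. Appendix~\ref{app:ext} treats general menus, and Appendix~\ref{app:proofs} contains all proofs, which rely on no outside result.

\section{Literature Review}\label{sec:lit}

The closest work is \citet{xu2025}, whose November 2026 version we follow. The model, the names of the strategies, the reduction to three candidates by backward induction, and the content of Lemma~\ref{lem:ret} and Propositions~\ref{prop:main} and~\ref{prop:trap} are theirs. Two of their extensions come near our argument. The one on endogenous entry records the Defend and Dominate profits as simple ratios. The one on spillover strength signs the difference of these profits by factoring it. Neither passes to reciprocals. Our contribution is to do so, and to replace the pairwise comparisons and the ranking of thresholds by one comparison of slopes. We know of no other proof of their characterization.

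Related models address parts of the same trade-off. \citet{gurkan2022} study pricing and contracting when usage data improve an AI product. \citet{qiu2025} study release and fine-tuning decisions under openness regulation, and \citet{tong2026} study data sharing among competitors that learn from deployment. The choice between harvesting current customers and investing in future ones is familiar from the literature on switching costs \citep{klemperer1995}.

Our tools are standard. Monotone choice along an envelope of lines is an elementary case of the single-crossing principle of \citet{milgrom1994}. Reciprocal changes of variable are classical in fractional programming \citep{charnes1962}, and the pricing rule in Appendix~\ref{app:ext} uses the parametric device of \citet{dinkelbach1967}.

\section{Model Setup}\label{sec:model}

We restate the baseline game of \citet{xu2025} and then introduce the notation used in the proof.

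\subsection{Players and Timing}

License fees come from a menu $\{w_L,w_H\}$ with $0\le w_L\le w_H\le\theta/2$, where $\theta>0$ is the deployer's revenue per unit of usage. In period~1 the incumbent picks a fee $w_1$ and an openness level $\eta_1\in[0,\bar\eta]$, and the deployer then picks effort $Q_1\ge0$. In period~2 the incumbent offers a fee $w_2$ and openness $\eta_2\in[\eta_1,\bar\eta]$. The entrant offers the fixed fee $w_L$ and openness $\tilde\eta_2\in[0,\bar\eta]$. The deployer adopts one of the two models and picks effort $Q_2\ge0$. Each developer maximizes its total license revenue, and the deployer maximizes its profit in the current period.

We keep the source's conventions for indifference. An indifferent deployer stays with the incumbent. In period~2 a developer offers $(w_L,\bar\eta)$ whenever this is optimal. In period~1 the incumbent breaks ties in favor of Harvest, and then of Defend.

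\subsection{Effort, Usage, and Adaptation Costs}

Given effort $Q$, a unit mass of users chooses usage $\alpha$ to maximize $Q\alpha-\alpha^2/2$. Usage is therefore $Q$, and consumer surplus is $Q^2/2$. At fee $w$, the chosen developer receives $wQ$ and the deployer earns $(\theta-w)Q-cQ^2/D$. Here $c>0$, and the adaptation efficiency is
\begin{equation}\label{eq:D}
D=\begin{cases}
1+\eta_1 & \text{in period 1},\\
(1+kQ_1)(1+\eta_2) & \text{in period 2, with the incumbent},\\
(1+\eta_1)(1+\tilde\eta_2) & \text{in period 2, with the entrant}.
\end{cases}
\end{equation}
The parameter $k$ measures model-specific learning. As in the source, $0\le k<K_{\max}$, where
\[
K_{\max}=\min\left\{\frac{2c\bar\eta}{(1+\bar\eta)(\theta-w_L)},\;
\frac{2c(2\theta-w_H-w_L)(w_H-w_L)}{(\theta-w_H)^2(\theta-w_L)}\right\}.
\]
This range is empty unless $\bar\eta>0$ and $w_L<w_H$, so we assume both.

\subsection{Notation}

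For $j\in\{H,L\}$, put
\[
q_j=\frac{\theta-w_j}{2c},\qquad r_j=w_jq_j,\qquad n=1+\bar\eta,\qquad R=nr_L,\qquad z=\frac1{1+\eta_1}\in[1/n,1].
\]
Thus $z$ is the factor by which openness scales the first-period cost, and full openness is $z=1/n$. Because $w(\theta-w)$ is strictly increasing on $[0,\theta/2]$,
\begin{equation}\label{eq:order}
0<q_H<q_L\qquad\text{and}\qquad 0\le r_L<r_H.
\end{equation}
Since $(2\theta-w_H-w_L)(w_H-w_L)=(\theta-w_L)^2-(\theta-w_H)^2$, the condition $k<K_{\max}$ reads
\begin{equation}\label{eq:range}
1-kq_L>1/n\qquad\text{and}\qquad 1+kq_L<(q_L/q_H)^2.
\end{equation}

\section{Equilibrium Analysis}\label{sec:eq}

We first find the plans that keep the deployer, then the best first-period plan, and finally the effect of mandating full openness.

\subsection{Period 2: Retaining the Deployer}

Suppose the first-period fee was $w_j$. At equal second-period terms, the deployer's profit from staying is $z+kq_j$ times its profit from switching. This single ratio settles period~2.

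\begin{lemma}\label{lem:ret}
After any first-period plan $(w_j,\eta_1)$, both developers offer $(w_L,\bar\eta)$. The deployer stays if and only if $z\ge1-kq_j$, that is, if and only if
\[
\eta_1\le\bar\eta_j:=\frac{kq_j}{1-kq_j}=\frac{k(\theta-w_j)}{2c-k(\theta-w_j)}.
\]
Moreover, $0\le\bar\eta_j<\bar\eta$.
\end{lemma}

\subsection{Period 1: Three Strategies, Three Lines}

As long as the deployer's choice of model does not change, more openness means more revenue. This leaves the three plans in Table~\ref{tab:lines}.

\begin{table}[ht]
\centering\small
\caption{The Candidate Strategies and Their Reciprocal Profits}\label{tab:lines}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccl}
\toprule
Strategy & $(w_1,\eta_1)$ & $z$ & Period-2 model & Reciprocal of profit\\
\midrule
Harvest & $(w_H,\bar\eta)$ & $1/n$ & Entrant & $\ell_0=1/(nr_H)$\\
Defend & $(w_H,\bar\eta_H)$ & $1-kq_H$ & Incumbent & $\ell_H=(1-kq_H)/(r_H+R)$\\
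Dominate & $(w_L,\bar\eta_L)$ & $1-kq_L$ & Incumbent & $\ell_L=(1-kq_L)/(r_L+R)$\\
\bottomrule
\end{tabular}
\end{table}

Each entry of the last column is a line in $k$. The line $\ell_0$ meets $\ell_j$ at $k_{0j}$, and $\ell_H$ meets $\ell_L$ at $k_{HL}$, where
\begin{equation}\label{eq:cross}
k_{0j}=\frac1{q_j}\left(1-\frac{r_j+R}{nr_H}\right),\qquad
k_{HL}=\frac{r_H-r_L}{q_L(r_H+R)-q_H(r_L+R)}.
\end{equation}
These numbers are well defined by \eqref{eq:order}. This includes the case $w_L=0$, in which Dominate earns nothing and $\ell_L$ is not needed.

\begin{proposition}[{\citealp[Proposition 1]{xu2025}}]\label{prop:main}
Let $\bar k_1=\min\{k_{0H},k_{0L}\}$ and $\bar k_2=\max\{k_{0L},k_{HL}\}$. For $0\le k<K_{\max}$, the equilibrium outcome $(w_1^*,\eta_1^*,Q_1^*,Q_2^*)$ is as follows.
\begin{enumerate}[$(a)$]
\item \textbf{Harvest.} For $k\le\bar k_1$, the deployer switches to the entrant, and the outcome is
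\[
\left(w_H,\ \bar\eta,\ \frac{(1+\bar\eta)(\theta-w_H)}{2c},\ \frac{(1+\bar\eta)^2(\theta-w_L)}{2c}\right).
\]
\item \textbf{Defend.} For $\bar k_1<k\le\bar k_2$, the deployer stays, and the outcome is
\[
\left(w_H,\ \bar\eta_H,\ \frac{\theta-w_H}{2c-k(\theta-w_H)},\ \frac{(1+\bar\eta)(\theta-w_L)}{2c-k(\theta-w_H)}\right).
\]
\item \textbf{Dominate.} For $k>\bar k_2$, the deployer stays, and the outcome is
\[
\left(w_L,\ \bar\eta_L,\ \frac{\theta-w_L}{2c-k(\theta-w_L)},\ \frac{(1+\bar\eta)(\theta-w_L)}{2c-k(\theta-w_L)}\right).
\]
\end{enumerate}
A region can be empty. The three regions all have positive length exactly when $0<\bar k_1<\bar k_2<K_{\max}$.
\end{proposition}

Figure~\ref{fig:lines} shows why the proposition holds. The most profitable strategy is the lowest line, and each line is steeper than the one listed before it. Once a later strategy overtakes an earlier one, it stays ahead.

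\begin{figure}[ht]
\centering\small
\begin{tikzpicture}
\draw[->] (0,0)--(10.2,0) node[right]{$k$};
\draw[->] (0,0)--(0,4.8) node[above]{$1/\text{profit}$};
\draw[gray] (0,1.98)--(9.333,1.98) node[right,black]{$\ell_0$};
\draw[gray] (0,2.511)--(9.333,1.037) node[right,black]{$\ell_H$};
\draw[gray] (0,4.395)--(9.333,0.395) node[right,black]{$\ell_L$};
\draw[line width=1.6pt] (0,1.98)--(3.36,1.98)--(6.963,1.411)--(9.333,0.395);
\draw[dotted] (3.36,1.98)--(3.36,0) node[below]{$\bar k_1=0.192$};
\draw[dotted] (6.963,1.411)--(6.963,0) node[below]{$\bar k_2\approx0.237$};
\draw[dotted] (9.333,1.98)--(9.333,0) node[below]{$K_{\max}$};
\node[below] at (0,0) {$0.15$};
\node at (1.7,0.3) {Harvest};
\node at (5.15,0.3) {Defend};
\node at (8.0,0.3) {Dominate};
\end{tikzpicture}
\caption{The Equilibrium as a Lower Envelope ($\theta=5$, $c=1$, $w_H=2.5$, $w_L=0.5$, $\bar\eta=1.5$; both axes truncated)}\label{fig:lines}
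\end{figure}

\subsection{Interpreting the Thresholds}

The thresholds are those of the source. Substituting the definitions into \eqref{eq:cross}, and cancelling $w_H-w_L$ in $k_{HL}$, gives
\begin{align*}
k_{0H}&=\frac{2c\,[\bar\eta w_H(\theta-w_H)-(1+\bar\eta)w_L(\theta-w_L)]}{(1+\bar\eta)w_H(\theta-w_H)^2},\\
k_{0L}&=\frac{2c}{\theta-w_L}-\frac{2c(2+\bar\eta)w_L}{(1+\bar\eta)w_H(\theta-w_H)},\\
k_{HL}&=\frac{2c(\theta-w_H-w_L)}{(\theta-w_L)[\theta-w_H+(1+\bar\eta)w_L]}.
\end{align*}
\citet{xu2025} call these $\bar k_{13}$, $\bar k_{23}$, and $\bar k_{12}$. Our proof does not use the expanded forms.

The lines also explain why they find only two possible rankings of these numbers. For $w_L>0$, the increasing affine function $\ell_0-\ell_L$ is the sum of the increasing affine functions $\ell_0-\ell_H$ and $\ell_H-\ell_L$. Its zero $k_{0L}$ therefore lies between their zeros $k_{0H}$ and $k_{HL}$. Their two cases correspond to $\ell_H$ passing below or above the point where the other two lines meet.

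\subsection{Full Openness and the Openness Trap}

Welfare is the sum of the three firms' profits and consumer surplus. A full-openness mandate fixes $\eta_1=\bar\eta$. Under each of the three strategies, welfare turns out to be $G_j(1+\eta_1)$, where $w_j$ is the first-period fee and
\[
G_j(x)=\frac{(\theta+w_j)q_j+n(\theta+w_L)q_L}{2}\,x+\frac{q_j^2+n^2q_L^2}{2}\,x^2.
\]
Let $x_W$ be the unique positive solution of $G_L(x)=G_H(n)$, and put $k_W=(1-1/x_W)/q_L$. This is the value of $k$ at which Dominate and Harvest give equal welfare.

\begin{proposition}[{\citealp[Proposition 2]{xu2025}}]\label{prop:trap}
Let $0\le k<K_{\max}$. The mandate has no effect under Harvest and strictly raises welfare under Defend. Under Dominate, it lowers welfare exactly when $k>k_W$. Hence it lowers welfare exactly when $k>\max\{\bar k_2,k_W\}$, and some admissible $k$ has this property if and only if $\max\{0,\bar k_2,k_W\}<K_{\max}$.
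\end{proposition}

At a fixed fee, the mandate moves welfare up an increasing curve. It can do harm only by moving the incumbent from the curve $G_L$ to the curve $G_H$.

\section{Discussion and Conclusion}\label{sec:end}

\subsection{Summary of Findings}

The order of the three strategies comes from two facts. Reciprocal profit is affine in the strength of learning, and a lower fee buys more usage at the cost of current revenue. Together they order the slopes, and the slopes order the strategies. The same facts give the result for general first-period menus in Appendix~\ref{app:ext}.

\subsection{Scope and Future Research}

We have not revisited the source's welfare comparisons for vertical integration and subsidies. Our argument also uses the baseline form of the efficiencies in \eqref{eq:D}. In the source's extension with transferable experience, the retention boundary solves a quadratic equation, and the argument does not apply as it stands. A continuum of fees in period~2 would likewise need a separate analysis, because the incumbent could then charge for a small learning advantage.

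\appendix

\section{Extension: General First-Period Fee Menus}\label{app:ext}

\citet{xu2025} leave continuous fees to future work. The lines handle the first-period part of this question. Suppose $w_L>0$, and let the first-period fee range over a compact set $M\subseteq[w_L,w_H]$ that contains both endpoints. Period~2 is unchanged. Write $q(w)=(\theta-w)/(2c)$ and $r(w)=wq(w)$, and let $V(k)$ be the incumbent's optimal profit.

\begin{proposition}\label{prop:menu}
Let $0\le k<K_{\max}$ and define
\[
\bar k_M=\min_{w\in M}\frac1{q(w)}\left(1-\frac{r(w)+R}{nr_H}\right).
\]
\begin{enumerate}[$(a)$]
\item \textbf{Retention.} Harvest is optimal if and only if $k\le\bar k_M$. For larger $k$, every optimal plan keeps the deployer and has $z=1-kq(w_1)$.
\item \textbf{Monotonicity.} For $k>\bar k_M$, along any selection of optimal plans, the fee is nonincreasing and openness is strictly increasing in $k$.
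\item \textbf{Pricing rule.} For $k>\bar k_M$, the optimal fees are the points of $M$ nearest to $(\theta-kV(k))/2$.
\end{enumerate}
\end{proposition}

By part $(c)$, an incumbent that keeps the deployer prices like a one-period monopolist who collects a bonus of $kV(k)$ on each unit sold. This part is not needed for the main result.

\section{Proofs of Statements}\label{app:proofs}

\noindent\textbf{Proof of Lemma \ref{lem:ret}:}\\
At fee $w_i$ and efficiency $D$, the deployer's profit is
\[
2cq_iQ-cQ^2/D=cDq_i^2-c(Q-Dq_i)^2/D.
\]
It therefore chooses $Q=Dq_i$ and earns $cDq_i^2$. In particular, $Q_1=q_j/z$.

In period~2, greater openness makes a developer's model more attractive and raises its usage if it is chosen. So $\bar\eta$ is optimal for each developer, whatever the fees and the rival's offer. If the incumbent then charges $w_i$, \eqref{eq:D} gives
\[
\frac{\text{deployer's profit from staying}}{\text{deployer's profit from switching}}
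=\frac{(1+kq_j/z)\,q_i^2}{q_L^2/z}=(z+kq_j)\,\frac{q_i^2}{q_L^2}.
\]
By \eqref{eq:range}, $z+kq_j\le1+kq_L<(q_L/q_H)^2$. The high fee thus always loses the deployer and earns nothing, so the low fee is optimal. At the low fee, the deployer stays exactly when $z+kq_j\ge1$. Finally, \eqref{eq:range} gives $1/n<1-kq_j\le1$, which says that $0\le\bar\eta_j<\bar\eta$.\qed

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop:main}:}\\
Assume first that $w_L>0$, so that $R>0$.

\smallskip
\textit{Step 1: Three candidates.} A plan that loses the deployer earns $r_j/z\le nr_H$. Equality holds only for Harvest, which does lose the deployer by Lemma~\ref{lem:ret}. A plan that keeps the deployer earns
\[
r_j/z+R\,(1+kq_j/z),
\]
which is strictly decreasing in $z$. The best such plan at fee $w_j$ therefore has $z=1-kq_j$. There $1+kq_j/z=1/z$, so its profit is $(r_j+R)/(1-kq_j)$.

\smallskip
\textit{Step 2: The lowest line.} These three profits are positive, so the incumbent picks the smallest of their reciprocals,
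\[
\ell_0=\frac1{nr_H},\qquad \ell_H=\frac{1-kq_H}{r_H+R},\qquad \ell_L=\frac{1-kq_L}{r_L+R}.
\]
These are lines in $k$. Since $q_H<q_L$ and $r_H>r_L$, their slopes satisfy
\[
0\;>\;-\frac{q_H}{r_H+R}\;>\;-\frac{q_L}{r_L+R}.
\]
So a later line lies strictly below an earlier one exactly to the right of their intersection \eqref{eq:cross}. Hence $\ell_0$ is lowest, ties included, exactly when $k\le\min\{k_{0H},k_{0L}\}=\bar k_1$. Likewise, $\ell_L$ is strictly lowest exactly when $k>\max\{k_{0L},k_{HL}\}=\bar k_2$. For the remaining values, $\bar k_1<k\le\bar k_2$, the line $\ell_H$ must be lowest, and the tie rule selects Defend. Intersecting these three intervals with $[0,K_{\max})$ gives the claim about positive lengths.

\smallskip
\textit{Step 3: Efforts.} Under all three strategies the adopted model has period-2 efficiency $n/z$: by \eqref{eq:D} under Harvest, and because $1+kQ_1=1/z$ under the other two. Thus
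\begin{equation}\label{eq:efforts}
(Q_1,Q_2)=(q_j,\,nq_L)/z.
\end{equation}
The values $z=1/n$, $1-kq_H$, and $1-kq_L$ give $(a)$, $(b)$, and $(c)$.

\smallskip
If $w_L=0$, every plan earns $r_j/z$, so Harvest is the unique optimum, with efforts \eqref{eq:efforts}. This agrees with the statement, because $R=0$ in \eqref{eq:cross} gives $\bar k_1\ge(1-1/n)/q_L\ge K_{\max}$.\qed

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop:trap}:}\\
We use the source's welfare accounting. In a period with fee $w$ and optimal effort $Q$, the developer receives $wQ$, the deployer $(\theta-w)Q/2$, and users $Q^2/2$. The total is $[(\theta+w)Q+Q^2]/2$. By \eqref{eq:efforts}, two-period welfare under each of the three strategies is $G_j(1/z)$, and $G_j$ is strictly increasing on $(0,\infty)$.

Under the mandate, the deployer leaves at either fee by Lemma~\ref{lem:ret}. The incumbent earns $nr_j$ and so charges $w_H$. The result is Harvest, with welfare $G_H(n)$. Defend has $1/z<n$, so its welfare $G_H(1/z)$ is strictly smaller. Dominate has welfare $G_L(1/(1-kq_L))$. This exceeds $G_H(n)=G_L(x_W)$ exactly when $1/(1-kq_L)>x_W$, that is, when $k>k_W$. By Proposition~\ref{prop:main}, the loss region is the set of $k\in[0,K_{\max})$ with $k>\max\{\bar k_2,k_W\}$. It is nonempty exactly under the stated condition.\qed

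\bigskip
\noindent\textbf{Proof of Proposition \ref{prop:menu}:}\\
The proof of Lemma~\ref{lem:ret} and Step~1 above apply to every $w\in M$, since $0<q(w)\le q_L$ and $0<r(w)\le r_H$, with $r(w)=r_H$ only at $w_H$. The incumbent therefore picks the lowest among $\ell_0$ and the lines
\[
\ell_w(k)=\frac{1-kq(w)}{r(w)+R},\qquad w\in M.
\]
The minimum is attained because $M$ is compact and $\ell_w(k)$ is continuous in $w$. Each $\ell_w$ is decreasing, and a lower fee gives a strictly steeper line.

\textit{Part (a).} The inequality $\ell_0\le\ell_w(k)$ holds for all $w\in M$ exactly when $k\le\bar k_M$. Otherwise every optimal plan corresponds to some $\ell_w$.

\textit{Part (b).} Let $w$ be optimal at $k$ and $w'$ at $k'>k$. If $w'>w$, then $\ell_{w'}-\ell_w$ is strictly increasing and is nonnegative at $k$. It is then positive at $k'$, which contradicts the optimality of $w'$. So $w'\le w$. It follows that $1-k'q(w')<1-kq(w)$, so openness is strictly greater at $k'$.

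\textit{Part (c).} Write $V=V(k)$. For every $w\in M$ we have $V\ell_w(k)\ge1$, or equivalently
\[
V\ge R+(w+kV)\,q(w),
\]
with equality exactly at the optimal fees. These fees therefore maximize $(w+kV)(\theta-w)$ over $M$. This function is a concave parabola with vertex at $(\theta-kV)/2$, so its maximizers are the points of $M$ nearest to that vertex.\qed

\end{document}
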